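\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}

\title[Bases of root functions of Hill operators]
{Bases of root functions of Hill operators with arbitrary
trigonometric polynomial potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L=-d^2/dx^2+v$ act on $[0,\pi]$ with periodic or antiperiodic
boundary conditions, where
$$
v(x)=\sum_{k=-R}^{S}c_ke^{2ikx},\qquad R,S\ge1,\quad c_{-R}c_S\ne0 .
$$
If $R\ne S$ or $|c_{-R}|\ne|c_S|,$ we prove that the root functions
contain a basis in $L^2([0,\pi])$ if and only if $L$ is intertwined
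with its translate by $\pi/2$ by a periodic differential operator, of
odd order in the periodic case and of even order in the antiperiodic
case. For the remaining potentials we give an explicit condition which
is necessary when there is no such operator, and is sufficient
generically. The basis problem is solved completely for

(i) all potentials $ae^{-2iRx}+be^{2iSx};$

(ii) all potentials with $R,S\le3.$

For $R=S=4$ the answer may depend on whether a parameter is rational.
\end{abstract}

\maketitle

\section{Introduction}

1. This paper deals with the Hill operator
\begin{equation}\label{1.1}
Ly=-y''+v(x)y,\qquad 0\le x\le\pi,
\end{equation}
under the boundary conditions $bc=Per^\pm,$ that is,
$y(\pi)=\pm y(0),$ $y'(\pi)=\pm y'(0).$ We say that $L_{bc}$ has the
{\em basis property} if a basis in $L^2([0,\pi])$ can be chosen from
its root functions. (A root function is any nonzero element of a root
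subspace.) Expansions in two-dimensional spectral blocks always
converge, by a theorem of A.~Shkalikov \cite{Sh}. The basis property,
however, may fail for complex $v$ \cite{Ma,DM06}. General criteria
were found by F.~Gesztesy and V.~Tkachenko \cite{GT} and by P.~Djakov
and B.~Mityagin \cite{DM12}. They are hard to apply to a trigonometric
polynomial
\begin{equation}\label{1.2}
v(x)=\sum_{k=-R}^{S}c_ke^{2ikx},\qquad R,S\ge1,\quad c_{-R}c_S\ne0,
\end{equation}
because they require a comparison of two superexponentially small
sequences. (Potentials with frequencies of one sign only always have
the basis property; see \cite{GT}.)

In \cite{DM11} Djakov and Mityagin proved the following. For
$R=S=1$ the basis property is equivalent to $|c_1|=|c_{-1}|.$ For
$R=S=2$ it is equivalent to $|c_2|=|c_{-2}|,$ provided that neither of
the numbers $-c_{\pm1}^2/(4c_{\pm2})$ is the square of an integer. It
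fails for $v=ae^{-2ix}+be^{4ix}$ and $bc=Per^+;$ the case $Per^-$ was
left open. Later they proved \cite{DM13} that it fails for
$ae^{-2iRx}+be^{2iSx},$ $R\ne S,$ if $bc=Per^+,$ and also if
$bc=Per^-$ and either $R,S$ are odd or $R=1,$ $S\ge3.$ These are the
closest results known to us. Their proofs estimate sums over lattice
walks, and cancellation in these sums is the obstacle to going further;
see \cite[Section 6]{DM11} and \cite{DMq}.

\medskip

2. We treat all potentials (\ref{1.2}). Call $v$ {\em balanced} if
$R=S$ and $|c_S|=|c_{-S}|,$ and put $\tilde L=-d^2/dx^2+v(x+\pi/2).$
Our main result, Theorem~\ref{main}, contains the following criterion.

\smallskip
{\em If $v$ is not balanced, then $L_{Per^+}$ (respectively,
$L_{Per^-}$) has the basis property if and only if
$\mathcal AL=\tilde L\mathcal A$ for some nonzero differential operator
$\mathcal A$ of odd (respectively, even) order with $\pi$-periodic
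coefficients.}
\smallskip

This can happen only if $R$ and $S$ are both even, and it is decided
by a finite linear system (Lemma~\ref{alg}). For balanced $v$ without
such an operator, Theorem~\ref{main} gives further necessary
conditions, one real equation for each positive integer $k<S/2.$ On
an open dense set of balanced potentials of degree $S\ge3$ they are
also sufficient.

We deduce complete answers for two-term potentials
(Theorem~\ref{two}) and for $R,S\le3$ (Theorem~\ref{three}). For
balanced potentials of degree $S\ge4$ outside the generic set we do not
obtain a complete list. Theorem~\ref{four} shows that any such list
must involve arithmetic: on a certain algebraic curve of potentials of
degree four, the basis property holds exactly on a countable dense set.

\medskip

3. Instead of walks we use solutions which decay as
$\im x\to-\infty,$ in the manner of Y.~Sibuya \cite{Si}. Sums over
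complex turning points, like (\ref{E}) below, were introduced by
A.~Grigis \cite{Gr} to describe the gaps of real trigonometric
polynomial potentials, and Lemma~\ref{T} is a version of his asymptotics
for complex potentials and complex $\lambda.$ The idea that Stokes data
are controlled by their asymptotic series comes from the exact WKB
method \cite{Vo}. The main new step is Proposition~\ref{key}, which
describes the spectrum when the turning points cancel to all orders.

Section 2 contains the basic asymptotics, and Section 3 the analysis
of cancellation. The main theorem is proved in Section 4 and applied in
Sections 5--7.

\section{Preliminary results}

1. We may assume $c_0=0.$ Let $\NN$ be the set of even positive
integers if $bc=Per^+,$ and of odd ones if $bc=Per^-.$ Write
$\lambda=z^2.$ On the solutions of $Ly=\lambda y,$ which are entire in
$x,$ we use the Wronskian $W(f,g)=fg'-f'g,$ the monodromy
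$My=y(\cdot+\pi),$ and its trace $\Delta.$ For a large half-integer
$N$ put
$$
\Sigma=\{|z|\ge N,\ |\arg z|\le\pi/3\},\qquad
\Omega=\{\re z\ge N,\ |\im z|\le2\}.
$$
The symbol $\OO$ denotes any quantity which is $O(e^{-c|z|})$ for some
$c>0.$

The following facts are known; see \cite{MW,DM06,GT}. One has
$\Delta=2\cos\pi z+O(e^{\pi|\im z|}/z).$ For large $n$ the function
$\Delta^2-4$ has two zeros in $|z-n|\le1/2,$ counted with multiplicity.
We write $z_n$ for either of them; then $z_n=n+O(n^{-2})$ and
$\Delta(z_n)=2(-1)^n.$ All but finitely many eigenvalues of $L_{bc}$
are of the form $z_n^2,$ $n\in\NN,$ and the algebraic multiplicity is
the order of the zero.

The two-dimensional Riesz projections give an unconditional
decomposition of $L^2.$ Hence \cite[Sections 3, 4]{DM12} the basis
property holds if and only if the spectral projections of the simple
eigenvalues are uniformly bounded, and then the basis may be chosen to
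be a Riesz basis. If $f$ is an eigenfunction, then $\bar f$ is an
eigenfunction of the adjoint operator. So the condition is
\begin{equation}\label{crit}
\sup_f\ \|f\|^2\Big/\Big|\int_0^\pi f^2\,dx\Big|<\infty,
\end{equation}
where $f$ runs over the eigenfunctions of simple eigenvalues.

\medskip

2. Choose $\xi_0\in[0,\pi/S)$ with $c_Se^{2iS\xi_0}<0,$ and put
$\xi_j=\xi_0+\pi j/S.$ Far down the strip
$|\re x-\xi_j|\le\pi/(2S)$ take the branch of $(-v)^{1/4}$ which is
asymptotically positive on $\re x=\xi_j,$ and let $\zeta_j$ be a
primitive of $i(-v)^{1/2}.$ The substitution
$y=(-v)^{-1/4}u(\zeta_j)$ turns $Ly=\lambda y$ into
$u''=(1+O((1+|\lambda|)\zeta_j^{-2}))u.$ The usual Volterra iteration
from $\zeta_j=+\infty$ gives a solution $Y_j$ such that
\begin{equation}\label{Y}
Y_j\sim(-v)^{-1/4}e^{-\zeta_j},\qquad
Y_j'\sim-i(-v)^{1/4}e^{-\zeta_j}
\end{equation}
as $\im x\to-\infty$ in this strip. Its Cauchy data are entire
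functions of exponential type in $\lambda.$ We choose the primitives so
that $Y_{j+S}=M^{-1}Y_j.$ On the common side of two adjacent strips
$\zeta_j+\zeta_{j+1}$ is constant. Therefore $W(Y_j,Y_{j+1})$ is a
nonzero constant independent of $\lambda.$

For a solution $y$ set
$$
T_j[y]=\frac{W(Y_j,Y_{j+1})}{W(Y_j,y)W(Y_{j+1},y)},\qquad
\rho_j[y]=\frac{T_j[y]}{T_{j-1}[y]}.
$$
Expanding the $Y_j$ in a basis which contains $y,$ we see that
\begin{equation}\label{tel}
\sum_{j=k}^{l-1}T_j[y]=\frac{W(Y_k,Y_l)}{W(Y_k,y)W(Y_l,y)}
\end{equation}
whenever no denominator vanishes. Consequently,
\begin{equation}\label{X}
X_j:=\frac{W(Y_{j-1},Y_{j+1})W(Y_j,Y_{j+2})}
{W(Y_{j-1},Y_j)W(Y_{j+1},Y_{j+2})}
=(1+\rho_j[y])\Big(1+\frac1{\rho_{j+1}[y]}\Big).
\end{equation}
The functions $X_j=X_{j+S}$ are entire, of exponential type in
$\lambda,$ and independent of $y.$

Let $\phi$ be the solution with the same Cauchy data as $e^{izx}$ at
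$x=25i.$ Then $u=e^{-izx}\phi$ satisfies
$$
u(x)=1+\frac1{2iz}\int_{25i}^x(1-e^{2iz(t-x)})v(t)u(t)\,dt.
$$
If $z\in\Sigma,$ $|\re x|\le4\pi$ and $0\le\im x\le1,$ then
$|\arg(25+ix)|<\pi/6,$ so $|e^{2iz(t-x)}|\le1$ on the segment of
integration. For these $z$ and $x$ we get
\begin{equation}\label{phi}
\phi=e^{izx}(1+O(1/z)),\qquad \phi'=ize^{izx}(1+O(1/z)).
\end{equation}
We abbreviate $T_j=T_j[\phi],$ $\rho_j=\rho_j[\phi].$

\medskip

3. Put $K(t)=\sum_{l=1}^{S-1}(c_{S-l}/c_S)t^l,$ and let $[t^k]$ denote
the $k$-th Taylor coefficient. Define
\begin{equation}\label{d}
d_k=\frac{\sqrt\pi\,\Gamma(1-k/S)}{2k\,\Gamma(3/2-k/S)}\,
[t^k](1+K(t))^{k/S},\qquad 1\le k<S,
\end{equation}
and, for each root $\beta$ of the equation $\beta^S=c_S,$
$$
\Phi(\beta,z)=\sum_{1\le k<S}d_k\beta^kz^{1-2k/S},\qquad
P(\beta,z)=\sum_{1\le k<S/2}d_k\beta^kz^{1-2k/S}.
$$
The roots are $\beta_j=|c_S|^{1/S}e^{-i(\xi_j+\xi_{j+1})}
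=\omega^{-j}\beta_0,$ where $\omega=e^{2\pi i/S}.$ We write
$\Phi_j=\Phi(\beta_j,\cdot)$ and $P_j=P(\beta_j,\cdot).$

\begin{Lemma}\label{T}
For $z\in\Sigma$ and $-1\le j\le S+1,$
\begin{equation}\label{Tj}
2zT_j=\Big(\frac{e^2|c_S|}{4z^2}\Big)^{z/S}
e^{-iz(\xi_j+\xi_{j+1})+\Phi_j(z)}\,(1+O(1/z)).
\end{equation}
\end{Lemma}

\begin{proof}
On the ray $x=\xi_j-is,$ $s\ge0,$ our equation is $y_{ss}=Qy,$ where
$$
Q=z^2-v=(z^2+|c_S|e^{2Ss})(1+o(1))
$$
uniformly as $z\to\infty$ in $\Sigma.$ Thus $\re Q^{1/2}>0,$
$|Q|\asymp|z|^2+e^{2Ss}$ and $Q_s,Q_{ss}=O(e^{2Ss}).$ It follows that
$V(s):=\int_s^\infty|Q^{-1/4}(Q^{-1/4})_{ss}|=O(1/z).$ By the
Liouville--Green theorem \cite[Ch.~6, Theorem 11.1]{Ol} there is a
solution
$$
y_j=Q^{-1/4}e^{-\int_0^sQ^{1/2}}(1+\varepsilon),\qquad
|\varepsilon|,\ |Q^{-1/2}\varepsilon_s|\le e^{V(s)}-1.
$$
It decays, so it is a multiple of $Y_j.$ We have
\begin{equation}\label{data}
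y_j(\xi_j)=z^{-1/2}(1+O(1/z)),\quad
y_j'(\xi_j)=-iz^{1/2}(1+O(1/z)),
\end{equation}
and hence $W(y_j,\phi)=2iz^{1/2}e^{iz\xi_j}(1+O(1/z)).$

Let the path $\gamma$ descend from $\xi_j$ to the level
$|c_Se^{2iSx}|=2|z|^2,$ run horizontally, and ascend to $\xi_{j+1}.$
Continue $p=(z^2-v)^{1/2}$ along $\gamma$ and below that level, where
it has no zeros. In passing from one ray to the next, $\arg p^2$ gains
$2\pi.$ By (\ref{Y}), as $\im x\to-\infty$ midway between the rays,
$$
y_j\sim p^{-1/2}e^{-i\int_{\xi_j}^xp},\qquad
y_{j+1}\sim ip^{-1/2}e^{i\int_{\xi_{j+1}}^xp},
$$
with the corresponding formulas for the derivatives. So
$W(y_j,y_{j+1})=-2e^{-I},$ where $I=i\int_\gamma p\,dx.$ Since $T_j$ is
not changed by rescaling $Y_j$ and $Y_{j+1},$
$$
2zT_j=e^{-iz(\xi_j+\xi_{j+1})-I}(1+O(1/z)).
$$

It remains to compute $I.$ If $v$ is replaced by $c_Se^{2iSx},$ then,
with $p_0=(z^2+|c_S|)^{1/2},$ the integral equals
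$$
I_0=\frac1S\Big(z\log\frac{p_0+z}{p_0-z}-2p_0\Big)
=\frac zS\log\frac{4z^2}{e^2|c_S|}+O(1/z).
$$
(Take $p$ as the variable for $z>0,$ and continue analytically.) The
negative frequencies of $v$ change $I$ by $O(1/z),$ because
$|p|\ge c|z|$ on $\gamma.$ We drop them and substitute
$t=\beta_jz^{-2/S},$ $u=te^{2ix}.$ Then
$$
I-I_0=z\int\Big(\sqrt{1-u^S-u^SK(t/u)}-\sqrt{1-u^S}\Big)
\frac{du}{2u}+O(1/z).
$$
The ends of the path lie on $|u|=|t|.$ Extending them radially to $0$
costs $O(zt^S)=O(1/z).$ We obtain a bounded loop from $0$ around $1,$
which encloses no other root of $1-u^S$ and on which $|1-u^S|\ge c.$
The loop integral is holomorphic and uniformly bounded for small $t.$
We expand the first root by the binomial formula and use
$$
\oint u^{a-1}(1-u^S)^{1/2-m}du=
\frac2S\,\frac{\Gamma(a/S)\Gamma(3/2-m)}{\Gamma(a/S+3/2-m)},\qquad a>0.
$$
For $1\le k<S$ the coefficient of $t^k$ is then
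$$
\frac{\Gamma(3/2)}{S\,\Gamma(3/2-k/S)}
\sum_{m\ge1}\frac{(-1)^m\Gamma(m-k/S)}{m!}\,[t^k]K^m=-d_k,
$$
because $(-1)^m\Gamma(m-k/S)/m!=\Gamma(-k/S)\binom{k/S}{m}.$ Thus
$I=I_0-\Phi_j+O(1/z),$ which proves (\ref{Tj}).
\end{proof}

4. Now let $z\in\Omega.$ By (\ref{data}), each $Y_j$ is proportional to
a solution of the form $e^{-izx}+O(1/z)$ on bounded real intervals,
with derivative $-ize^{-izx}+O(1).$ In particular,
$\chi=2izY_0/W(Y_0,\phi)$ has this form. Put
$$
\mu_j=\frac{W(Y_j,M\phi)}{W(Y_j,\phi)}
=\frac{W(Y_{j+S},\phi)}{W(Y_j,\phi)},\qquad
D(z)=\frac{W(\chi,M\chi)}{2z}.
$$
Evaluating $W(\phi,M\phi)$ at $x=i$ by (\ref{phi}), we find that it is
$\OO.$ Hence $M\phi=\mu_0\phi+\OO\cdot\chi.$ The matrix of $M$ in the
basis $\phi,\chi$ is bounded and has determinant $1,$ so
\begin{equation}\label{mu}
\mu_j=\mu_0+\OO=e^{i\pi z}+O(1/z),\qquad \mu_0+\mu_0^{-1}=\Delta+\OO.
\end{equation}
By (\ref{tel}),
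\begin{equation}\label{D}
D=2z\mu_0\,(T_0+\dots+T_{S-1}).
\end{equation}
Set
\begin{equation}\label{h}
\ell(n)=\frac nS\log\frac{e^2|c_S|}{4n^2},\qquad
h(n)=\ell(n)+\max_{\beta^S=c_S}\re P(\beta,n).
\end{equation}
We call $\beta$ {\em dominant} if it attains this maximum for all large
$n.$ Equivalently, the vector $(\re d_k\beta^k)_{1\le k<S/2}$ is
lexicographically largest. From (\ref{Tj}) and (\ref{D}) we get
\begin{equation}\label{E}
(-1)^nD(z_n)=\Big(\frac e{2n}\Big)^{2n/S}
\sum_{\beta^S=c_S}\beta^ne^{\Phi(\beta,n)}+O(e^{h(n)}/n).
\end{equation}

A superscript $+$ will mark the objects built from $v,$ and a
superscript $-$ those built from $\check v(x)=v(-x).$ The only
exception is $\chi^-,$ which we reflect back, so that
$\chi^\pm=e^{\mp izx}+O(1/z)$ solve the same equation. Reflection
inverts $M$ and changes the sign of $W.$ Therefore
$2zD^\pm=W(\chi^\pm,M\chi^\pm).$

The next statement plays the role of \cite[Theorem 1]{DM11}.

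\begin{Proposition}\label{test}
(a) If $z_n^2$ has geometric multiplicity $2,$ then $D^\pm(z_n)=0.$

(b) If $|D^+(z_n)|\asymp|D^-(z_n)|$ for all large $n\in\NN,$ then
$L_{bc}$ has the basis property. This holds, in particular, if $v$ is
even.

(c) Suppose that along some sequence of $n\in\NN$ we have
$|D^\pm(z_n)|\ge e^{h^\pm(n)-n},$ and $|D^+(z_n)/D^-(z_n)|$ tends to
$0$ or $\infty.$ Then the basis property fails.
\end{Proposition}

\begin{proof}
In case (a) $M$ is scalar, and the claim is clear. Let $z_n^2$ be
simple, with eigenfunction $f=f_+\chi^++f_-\chi^-,$
$|f_+|^2+|f_-|^2=1.$ Then $My=(-1)^ny+\kappa W(y,f)f$ with
$\kappa\ne0,$ so $W(y,My)=\kappa W(y,f)^2.$ Thus
$D^+(z_n):D^-(z_n)=f_-^2:f_+^2.$ Also
$$
\|f\|^2=\pi+O(1/n),\qquad \int_0^\pi f^2dx=2\pi f_+f_-+O(1/n).
$$
By (\ref{crit}) this proves (b). It also proves (c), once we show that
the eigenvalues in (c) are eventually simple.

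Let $(m_{kl})$ be the matrix of $M$ in the basis $\chi^+,\chi^-.$ Then
$\Delta^2-4=U^2+V,$ where $U=m_{22}-m_{11}=2i\sin\pi z+O(1/z)$ and
$V=4m_{12}m_{21}=(4+o(1))D^+D^-.$ By (\ref{Tj}) and (\ref{D}),
$|V|\le n^Ce^{h^+(n)+h^-(n)}$ for $|z-n|\le1.$ At a double zero $z_n$
we have $|V|^{1/2}=|U|=|V'|/|2U'|,$ so Cauchy's inequality gives
$$
|D^+(z_n)D^-(z_n)|\le n^{2C}e^{2h^+(n)+2h^-(n)}.
$$
Since $h^\pm(n)/n\to-\infty,$ this contradicts the hypothesis of (c).
\end{proof}

\section{Cancellation of the leading terms}

The sum in (\ref{E}) may vanish on a whole arithmetic progression. In
this section we show that on each progression either it can be replaced
by a nonzero later term, or an exact identity holds.

\medskip

1. Cover a neighborhood of infinity on the Riemann surface of $z^{1/S}$
by the $4S$ sectors $|\arg z-\pi l/2|<\pi/3,$ $l\bmod4S.$ Consider
families of bounded holomorphic functions, one in each sector, whose
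differences on the overlaps are $\OO.$ Let $\mathcal G$ consist of the
members with $l=0$ of such families. It is an algebra which contains
$z^{-1/S}$ and is closed under exponentiation.

We use the Ramis--Sibuya theorem \cite[Ch.~XI]{HS} in the following
form. {\em All members of such a family have a common asymptotic
expansion in nonnegative powers of $z^{-1/S}.$ This expansion is of
Gevrey order $1/S;$ in particular, if it is zero, then the members are
$\OO$ in closed subsectors.} Expansions will be marked by a hat.

By Lemma~\ref{T}, for $0\le j\le S+1$ we may write
$$
\rho_j=e^{\Psi_j+g_j},\qquad
\Psi_j=-\frac{2\pi iz}S+\Phi_j-\Phi_{j-1},\qquad g_j=O(1/z).
$$

\begin{Lemma}\label{gev}
The functions $g_1,\dots,g_S$ belong to $\mathcal G,$ and
$\hat g_j(e^{i\pi}z)=-\hat g_{j+1}(z),$ with indices modulo $S.$
\end{Lemma}

\begin{proof}
Since $\beta_{j+1}=\omega^{-1}\beta_j,$ we have
$\Phi_j(e^{i\pi}z)=-\Phi_{j+1}(z)$ and
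$\Psi_j(e^{i\pi}z)=-\Psi_{j+1}(z).$ The $\rho_j$ are exponentially
large for $\pi/6\le\arg z\le\pi/3,$ and exponentially small in the
conjugate sector. As $X_j$ is even in $z,$ formula (\ref{X}) gives, for
$0\le j\le S,$
$$
X_je^{-\Psi_j(z)}=
\begin{cases}
e^{g_j(z)}+\OO,&\pi/6\le\arg z\le\pi/3,\\
e^{-g_{j+1}(e^{-i\pi}z)}+\OO,&2\pi/3\le\arg z\le5\pi/6.
\end{cases}
$$
The sector between these two has opening $\pi/3,$ and the left-hand
side has order at most $2$ there. By the Phragm\'en--Lindel\"of
principle it equals $1+O(1/z)$ for $\pi/6\le\arg z\le5\pi/6.$ Let
$\tilde g_j$ be its principal logarithm; note that
$\tilde g_0=\tilde g_S.$ The functions
$$
(-1)^lg_{j+l}(e^{-i\pi l}z),\qquad
(-1)^l\tilde g_{j+l}(e^{-i\pi l}z),\qquad l\bmod2S,
$$
with subscripts reduced to $1,\dots,S,$ form a family of the required
kind. Both claims follow.
\end{proof}

Put $g_*=(g_1+\dots+g_S)/S,$ $\tilde\nu=z+iSg_*/(2\pi)$ and
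$$
F_j=\Phi_j+g_1+\dots+g_j-jg_*,\qquad 0\le j\le S.
$$
Then $F_S=F_0,$ and we extend $F_j$ periodically in $j.$ We have
\begin{equation}\label{TT}
T_j/T_0=e^{-2\pi ij\tilde\nu/S+F_j-F_0}\quad(0\le j\le S),\qquad
e^{2\pi i\tilde\nu}=T_0/T_S=\mu_0\mu_1.
\end{equation}
Lemma~\ref{gev} gives $F_j-P_j\in\mathcal G$ and
\begin{equation}\label{rot}
(\hat F_j-\hat F_k)(e^{i\pi}z)=-(\hat F_{j+1}-\hat F_{k+1})(z).
\end{equation}
For an integer $r$ define
$$
H_r=\sum_{j=0}^{S-1}\omega^{-jr}e^{F_j}=\sum_Pe^PG_{r,P},\qquad
G_{r,P}=\sum_{j:\,P_j=P}\omega^{-jr}e^{F_j-P}\in\mathcal G,
$$
where $P$ runs over the distinct functions among the $P_j.$ By
(\ref{mu}), $\mu_j(z_n)=(-1)^n+\OO,$ so $\tilde\nu(z_n)=n+\OO.$ Hence
(\ref{Tj}), (\ref{D}) and (\ref{TT}) imply
\begin{equation}\label{DH}
|D(z_n)|=(1+o(1))\,e^{\ell(n)}\,|H_r(z_n)+\OO|,\qquad n\equiv r\pmod S.
\end{equation}

We call $r$ {\em degenerate} (for $v$) if $\hat G_{r,P}=0$ for every
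$P.$ Then $H_r=\OO$ in $\Omega.$ This is impossible if $S=1.$

Let $r$ be nondegenerate. Among the $P$ with
$\hat G_{r,P}=\kappa_Pz^{-\gamma_P}+\cdots,$ $\kappa_P\ne0,$ keep those
for which $\re P(n)-\gamma_P\log n$ is eventually largest. By
(\ref{DH}), for $n\equiv r\pmod S,$
\begin{equation}\label{nd}
|D(z_n)|=e^{h_r(n)}(|\Theta_r(n)|+o(1)),
\end{equation}
where, with $P$ ranging over the retained functions,
$$
h_r(n)=\ell(n)+\re P(n)-\gamma_P\log n,\qquad
\Theta_r(n)=\sum_P\kappa_Pe^{i\im P(n)}.
$$
Clearly $h(n)-o(n)\le h_r(n)\le h(n).$

The phases in $\Theta_r$ are distinct real combinations of powers
$n^\alpha,$ $0<\alpha<1.$ If $\varphi$ is a nonzero combination of this
kind, then $e^{i\varphi(n)}$ has mean zero on every arithmetic
progression, by Fej\'er's theorem \cite[Ch.~1]{KN}. So $|\Theta_r|^2$
has mean $\sum|\kappa_P|^2>0,$ and {\em $\Theta_r$ does not tend to zero
on any progression.} The same is true for a product of two such sums,
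since the term with the largest phase cannot cancel.

\begin{Lemma}\label{dom}
If $r_0$ is nondegenerate, then there is a nondegenerate
$r\equiv r_0\pmod2$ with $h_r(n)=h(n)+O(\log n).$
\end{Lemma}

\begin{proof}
Let $\beta_k$ be dominant and $P=P_k.$ Assume, to the contrary, that
$\hat G_{r,P}=0$ for $r=r_0+2l,$ $0\le l<S.$ The average of
$\omega^{kr}G_{r,P}$ over these $r$ is
$$
e^{F_k-P}+(-1)^{r_0}e^{F_{k+S/2}-P},
$$
where the second term is present only if $S$ is even and
$P_{k+S/2}=P.$ The first term has a nonzero limit. So the second is
present, and $\hat F_{k+S/2}-\hat F_k$ is a constant whose exponential
is $-(-1)^{r_0}.$ By (\ref{rot}) this holds for every $k.$ Then the
terms $j$ and $j+S/2$ cancel in each $\hat G_{r_0,P_j},$ and $r_0$ is
degenerate, a contradiction.
\end{proof}

2. We turn to the degenerate case.

\begin{Proposition}\label{key}
Let $r$ be degenerate, and let $n\equiv r\pmod S$ be large. Then either
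$z_n^2$ has geometric multiplicity $2,$ or it is a simple eigenvalue
whose eigenfunction is one of the $Y_j.$
\end{Proposition}

\begin{proof}
{\em Step 1: an exact identity.} Let $\Omega'$ be $\Omega$ with the
discs $|z-k|<1/4,$ $k\in\mathbb Z,$ removed. On this connected set
$\Delta=2\cos\pi\nu$ with a holomorphic $\nu=z+O(1/z).$ Put
$$
\mu=e^{i\pi\nu},\qquad \eta=e^{2\pi i(\nu-r)/S},\qquad
\psi=M\phi-\mu^{-1}\phi,
$$
so that $M\psi=\mu\psi.$ We claim that
\begin{equation}\label{id}
\sum_{j=0}^{S-1}\eta^j\,T_j[\psi]\equiv0 .
\end{equation}
On $\Omega'$ the function $\mu_0-\mu^{-1}=2i\sin\pi z+o(1)$ is bounded
away from zero. So (\ref{mu}) and (\ref{TT}) give $\mu_j=\mu+\OO$ and
$\tilde\nu=\nu+\OO.$ Since
$W(Y_j,\psi)=(\mu_j-\mu^{-1})W(Y_j,\phi),$ we obtain
$$
\mathcal H:=\sum_{j=0}^{S-1}\eta^j\,\frac{T_j[\psi]}{T_0[\psi]}
=e^{-F_0}H_r+\OO=\OO .
$$

Let $\mathcal E$ be the algebra generated by the constants and the
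$X_j.$ By (\ref{X}) and the proof of Lemma~\ref{gev}, its elements are
even entire functions of exponential type in $z,$ bounded by
$e^{o(|z|)}$ on horizontal lines. A nonzero element of $\mathcal E$
cannot be $\OO$ on the half-line $\im z=1,$ $\re z\ge N.$ Indeed, the
values of the indicator of a nonzero function of exponential type in
two opposite directions have a nonnegative sum \cite[Ch.~I]{Le}.

We show that $\mathcal H$ is algebraic over the field of fractions of
$\mathcal E.$ Since $T_{j+S}[\psi]=\mu^{-2}T_j[\psi],$ the sequence
$\rho_j[\psi]$ has period $S.$ By (\ref{X}),
$$
\rho_{j+1}[\psi]=\frac{\rho_j[\psi]+1}{-\rho_j[\psi]+X_j-1}.
$$
Thus $\rho_0[\psi]$ is a fixed point of the fractional linear map
given by the product of the matrices
$\left(\begin{smallmatrix}1&1\\-1&X_j-1\end{smallmatrix}\right),$
$0\le j<S.$ This product is not scalar. In fact, all $X_j\to\infty$ on
the ray $\arg z=\pi/4,$ so its lower right entry is asymptotic to
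$X_0\cdots X_{S-1}$ there, and the other entries are of smaller order.
Hence $\rho_0[\psi]$ satisfies a nontrivial equation of degree at most
two over $\mathcal E.$ Then all $\rho_j[\psi]$ are algebraic. So is
$\eta,$ because $\eta^{-S}=\rho_1[\psi]\cdots\rho_S[\psi],$ and so is
$\mathcal H.$

If $\mathcal H\not\equiv0,$ there is a relation
$e_0+e_1\mathcal H+\dots+e_m\mathcal H^m=0$ with $e_k\in\mathcal E$ and
$e_0\not\equiv0.$ It gives $e_0=\OO$ in $\Omega',$ which is impossible.
This proves (\ref{id}).

\smallskip
{\em Step 2: the eigenfunction.} Suppose that $z_n^2$ has geometric
multiplicity $1,$ with eigenfunction $f.$ Continue (\ref{id})
analytically along a path in $|z-n|\le1/4$ which tends to $z_n$ and
avoids the zeros of $\Delta^2-4.$ Since
$\cos\pi\nu=\cos\pi z+o(1),$ continuity keeps $\nu$ in
$|\nu-n|<1/3.$ So $\nu\to n$ and $\eta\to1.$ The line spanned by $\psi$
tends to the only eigenline of $M(z_n),$ and (\ref{id}) is homogeneous
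in $\psi.$ If $f$ were proportional to no $Y_j,$ we would get
$\sum_{j=0}^{S-1}T_j[f]=0.$ By (\ref{tel}) this means
$W(Y_0,Y_S)=0.$ But then $Y_0$ is an eigenvector of $M(z_n),$ so it is
proportional to $f,$ a contradiction. Thus $f$ is a multiple of some
$Y_j.$

\smallskip
{\em Step 3: there is no Jordan block.} Suppose, in addition, that
$z_n$ is a double zero of $\Delta^2-4.$ Then $\mu$ and $\nu$ extend
holomorphically to $|z-n|\le1/4,$ and $\mu=e^{i\pi z}+O(1/n)$ there by
the maximum principle. Put $\psi^*=M\phi-\mu\phi$ and
$$
\tau_j=\frac{W(Y_j,\psi^*)}{W(Y_j,\psi)}
=\frac{\mu_j-\mu}{\mu_j-\mu^{-1}}.
$$
We have $\tau_{j+1}-\tau_j=W(\psi,\psi^*)T_j[\psi]$ and
$\tau_S=\eta^{-S}\tau_0.$ Summing (\ref{id}) by parts and dividing by
$\eta^{-1}-1,$ we get
\begin{equation}\label{tau}
\sum_{j=0}^{S-1}\eta^j\tau_j\equiv0.
\end{equation}
By Step 2, $\phi$ is not proportional to $f$ at $z_n.$ So
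$M\phi-(-1)^n\phi$ is a nonzero multiple of $f,$ and
$\mu_j(z_n)=(-1)^n$ exactly when $Y_j$ is proportional to $f.$ For such
$j,$ l'H\^opital's rule gives
$$
\tau_j(z_n)=\frac{\mu_j'(z_n)-\mu'(z_n)}{\mu_j'(z_n)+\mu'(z_n)}=O(1/n),
$$
since both derivatives are $i\pi(-1)^n+O(1/n).$ For all other $j$ we
have $\tau_j(z_n)=1.$ At least one of the indices $0,1$ is of this
second kind, because $W(Y_0,Y_1)\ne0.$ As $S\ge2$ and $\eta(z_n)=1,$
this contradicts (\ref{tau}) for large $n.$
\end{proof}

3. Now we use $v$ and $\check v$ together.

\begin{Proposition}\label{class}
Let $r\in\NN,$ and let $n\equiv r\pmod{2RS}$ be large.

(a) If $r$ is degenerate for both $v$ and $\check v,$ then $z_n^2$ has
geometric multiplicity $2.$

(b) If $L_{bc}$ has the basis property, then either $r$ is degenerate
for both $v$ and $\check v,$ or it is degenerate for neither and
$h_r^+=h_r^-.$
\end{Proposition}

\begin{proof}
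(a) Otherwise, by Proposition~\ref{key}, the eigenfunction would be
proportional both to $e^{-inx}+O(1/n)$ and to $e^{inx}+O(1/n).$

(b) Let $r$ be degenerate for one of the potentials, say for $v.$ By
(\ref{crit}), only finitely many simple eigenvalues can have an
eigenfunction $e^{-inx}+O(1/n).$ So Proposition~\ref{key} shows that
$z_n^2$ has geometric multiplicity $2$ for all large $n$ in our
progression. Then $D^-(z_n)=0,$ and by (\ref{nd}) $r$ is degenerate for
$\check v$ too.

If $r$ is degenerate for neither, take a subsequence of the progression
on which $|\Theta_r^+\Theta_r^-|\ge c>0.$ Both factors are bounded, so
$|D^\pm(z_n)|\asymp e^{h_r^\pm(n)}$ on it. The difference
$h_r^+-h_r^-$ is a combination of $n\log n,$ $\log n$ and positive
powers of $n.$ It is therefore zero or tends to $\pm\infty,$ and
Proposition~\ref{test}(c) excludes the second possibility.
\end{proof}

\section{Exceptional boundary conditions and the main theorem}

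Call $bc$ {\em exceptional} for $v$ if all but finitely many
eigenvalues of $L_{bc}$ have geometric multiplicity $2.$

The relation between closed gaps and the shift by half a period goes
back to G.~Borg \cite{Bo}; see \cite{ZM} for the periodic spectrum. The
real Whittaker--Hill potentials with an integer parameter are classical
examples \cite{MW,DM07}. A.~Hemery and A.~Veselov \cite{HV} observed
that they are Darboux transforms of their own shifts. We need the
following general statement.

\begin{Lemma}\label{int}
The conditions $Per^+$ (respectively, $Per^-$) are exceptional if and
only if
\begin{equation}\label{A}
\mathcal AL=\tilde L\mathcal A
\end{equation}
for some nonzero differential operator $\mathcal A$ of odd
(respectively, even) order with smooth $\pi$-periodic coefficients.
\end{Lemma}

\begin{proof}
Let (\ref{A}) hold, with $\mathcal A$ of order $m.$ Comparing the terms
of order $m+1$ shows that the leading coefficient of $\mathcal A$ is
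constant, say $1.$ The map $y\mapsto(\mathcal Ay)(\cdot-\pi/2)$ acts on
the solutions of $Ly=z_n^2y$ and commutes with $M.$ In the basis
$\chi^+,\chi^-$ its matrix is
$$
(-in)^mi^n\big(\operatorname{diag}(1,(-1)^{m+n})+O(1/n)\big).
$$
If $m+n$ is odd and $n$ is large, it has distinct eigenvalues. Then $M$
is diagonalizable, so $M=(-1)^n.$

Conversely, let $Per^\pm$ be exceptional, and put $\epsilon=\pm1.$
Write $\Delta-2\epsilon=\Pi(\lambda)G(\lambda)^2,$ where $\Pi$ is a
polynomial, of degree $m$ say, and $G$ is an entire function with
simple zeros, at each of which $M=\epsilon.$ Define $a$ and $b$ by
requiring that
$$
\frac{y(x+\pi/2)-\epsilon y(x-\pi/2)}{G(\lambda)}
=a(x,\lambda)y(x)+b(x,\lambda)y'(x)
$$
for all solutions $y$ of $Ly=\lambda y.$ They are entire in $\lambda$
and $\pi$-periodic in $x.$ On the circles $|z|=k+1/2$ we have
$|G|\asymp|z|^{-m}e^{\pi|\im z|/2}.$ Up to errors
$O(e^{\pi|\im z|/2}/z),$
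$$
aG=(1-\epsilon)\cos\frac{\pi z}2,\qquad
zbG=(1+\epsilon)\sin\frac{\pi z}2.
$$
By Liouville's theorem $a=\sum a_k(x)\lambda^k$ and
$b=\sum b_k(x)\lambda^k$ are polynomials. Moreover, $a$ dominates $zb$
if $\epsilon=-1,$ and $zb$ dominates $a$ if $\epsilon=1.$ So the order
of
\begin{equation}\label{Aab}
\mathcal A=\sum_k\Big(a_k+b_k\frac d{dx}\Big)L^k
\end{equation}
has the required parity. The differential operator
$\mathcal AL-\tilde L\mathcal A$ annihilates the solutions of
$Ly=\lambda y$ for every $\lambda,$ so it is zero.
\end{proof}

Every differential operator can be written as (\ref{Aab}). Let $u$ and
$-\delta$ be the parts of $v$ containing the even and the odd powers of
$e^{2ix},$ and put $g=a+b'/2.$ Substituting $ay+by'$ into the equation
for $\tilde L$ shows that (\ref{A}) is equivalent to
\begin{equation}\label{sys}
g'=\delta b,\qquad -\tfrac12b'''+2(u-\lambda)b'+u'b=2\delta g.
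\end{equation}
Let $\deg$ denote the highest exponent of $e^{2ix}.$

\begin{Lemma}\label{alg}
Let $\mathcal A\ne0$ have $\pi$-periodic coefficients and satisfy
(\ref{A}). Then $S$ is even, and $b,g$ are trigonometric polynomials in
$x$ with
$$
\deg b,\ \deg g\le\max\big(S,\ |c_{S/2}|/(2|c_S|^{1/2})\big).
$$
If the order of $\mathcal A$ is odd, then $S\equiv2\pmod4$ and
$c_{S/2}\ne0.$ The symmetric statements hold for $R$ and the lowest
exponents.
\end{Lemma}

\begin{proof}
Descending induction on the power of $\lambda$ in (\ref{sys}) shows
that $b$ and $g$ are trigonometric polynomials. The first equation
gives $\deg g\ge\deg b+\deg\delta,$ with equality unless $\deg g=0.$

If $S$ were odd, then $\deg\delta=S>\deg u.$ The second equation would
give $b\ne0$ and $\deg g<\deg b,$ a contradiction. So $S$ is even and
$\deg\delta<S=\deg u.$

If $\deg b<0,$ then $\deg g<S.$ If $\deg b\ge0,$ the second equation
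gives $\deg b+S=\deg g+\deg\delta.$ Then $\deg g>0,$ so
$\deg g=\deg b+\deg\delta$ and $\deg\delta=S/2.$ In particular, $S/2$
is odd and $c_{S/2}\ne0.$ Comparing the leading coefficients in both
equations, we get $c_{S/2}^2=-4(\deg g)^2c_S.$ Finally, if the order is
odd, then the highest $b_k$ is a nonzero constant, so $\deg b\ge0.$
\end{proof}

Thus the existence of $\mathcal A$ is decided by the finite linear
system (\ref{sys}) over $\mathbb C(\lambda)$ for the Fourier
coefficients of $b$ and $g.$ All nonzero solutions give orders of the
same parity. Indeed, $\sum_{r=0}^{S-1}G_{r,P_0}=Se^{F_0-P_0}$ shows
that some $r$ is nondegenerate, so by (\ref{nd}) the conditions $Per^+$
and $Per^-$ cannot both be exceptional.

\begin{Theorem}\label{main}
Let $v$ be any potential (\ref{1.2}), and let $bc=Per^+$ or $Per^-.$

(a) If $bc$ is exceptional, then $L_{bc}$ has the basis property.

(b) If $bc$ is not exceptional and $L_{bc}$ has the basis property,
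then
\begin{equation}\label{hh}
h^+(n)=h^-(n)\quad\text{for all large }n.
\end{equation}
Explicitly, $v$ is balanced, and the lexicographic maximum of the
vectors $(\re d_k\beta^k)_{1\le k<S/2}$ is the same for $v$ and
$\check v.$

(c) If each of $v,\check v$ has only one dominant root, then the basis
property is equivalent to (\ref{hh}).

(d) If $v$ is not balanced, then the basis property holds if and only
if there is an operator $\mathcal A$ as in Lemma~\ref{int}. In
particular, it fails if $R$ or $S$ is odd.
\end{Theorem}

\begin{proof}
Part (a) follows from (\ref{crit}).

(b) By Proposition~\ref{class}(b), the same $r\in\NN$ are degenerate
for $v$ and for $\check v.$ By Proposition~\ref{class}(a), not all of
them are. Lemma~\ref{dom} gives a nondegenerate $r\in\NN$ with
$$
h^+(n)+O(\log n)=h_r^+(n)=h_r^-(n)\le h^-(n).
$$
By symmetry $h^+-h^-=O(\log n).$ In view of (\ref{h}), this is
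(\ref{hh}).

(c) By (\ref{E}), $|D^\pm(z_n)|\asymp e^{h^\pm(n)},$ so
Proposition~\ref{test} applies.

Part (d) follows from (a), (b) and Lemmas~\ref{int} and \ref{alg}.
\end{proof}

{\em Remarks.} 1) For $S\ge3$ the numbers $d_1\beta$ are, up to a
positive factor, the $S$-th roots of $c_{S-1}^S/c_S^{S-1}.$ So the
dominant root is unique whenever this quotient is not in
$(-\infty,0].$

2) The exception in (d) does occur with $R\ne S.$ Let $w$ be a
trigonometric polynomial containing only odd powers of $e^{2ix}.$ Then
$v=w^2+w'$ satisfies (\ref{A}) with $\mathcal A=d/dx-w$ (compare
\cite{ZM}). For instance, $w=e^{-2ix}+e^{6ix}$ gives $R=2,$ $S=6.$

\section{Potential $v=ae^{-2iRx}+be^{2iSx}$}

\begin{Theorem}\label{two}
Let $v=ae^{-2iRx}+be^{2iSx},$ where $ab\ne0$ and $R,S\ge1.$

(a) $L_{Per^+}$ has the basis property if and only if $R=S$ and
$|a|=|b|.$

(b) $L_{Per^-}$ has the basis property if and only if either $R=S$ and
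$|a|=|b|,$ or $R$ and $S$ are both even.
\end{Theorem}

\begin{proof}
If $v$ is balanced, then a real translate of $v$ is even. Translation
is a unitary equivalence, so Proposition~\ref{test}(b) applies.
Otherwise we use Theorem~\ref{main}(d). By Lemma~\ref{alg} there is no
$\mathcal A$ of odd order, and none of even order unless $R$ and $S$
are even. In the latter case $\mathcal A=1$ satisfies (\ref{A}).
\end{proof}

\section{Potentials of degree at most three}

For $R=S=2$ and $R=S=3,$ respectively, set
$$
\sigma_\pm^2=-\frac{c_{\pm1}^2}{4c_{\pm2}};\qquad\quad
p_\pm=\frac{c_{\pm2}^3}{c_{\pm3}^2},\quad
q_\pm=\frac{c_{\pm1}c_{\pm2}}{c_{\pm3}}.
$$
Let $Z$ be the set of odd integers if $bc=Per^+,$ and the set of even
integers (including $0$) if $bc=Per^-.$

\begin{Theorem}\label{three}
Let $v$ be a potential (\ref{1.2}) with $R,S\le3.$ Then $L_{bc}$ has
the basis property in the following cases, and in no others.

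(a) $R=S=1$ and $|c_1|=|c_{-1}|.$

(b) $R=S=2,$ and either both $\sigma_\pm$ belong to $Z,$ or neither
does and $|c_2|=|c_{-2}|.$

(c) $R=S=3,$ $|c_3|=|c_{-3}|,$ and one of the following holds:

\quad (c1) $p_+,p_-\notin(-\infty,0]$ and
$\re p_+^{1/3}=\re p_-^{1/3}$ (principal roots);

\quad (c2) $p_+=p_-<0,$ and $q_+,q_-$ are equal or both nonreal;

\quad (c3) $p_+=p_-=0,$ and $c_1,c_{-1}$ are both zero or both nonzero.
\end{Theorem}

\begin{proof}
Unless $R=S=2,$ one of $R,S$ is odd, so by Theorem~\ref{main} and
Lemma~\ref{alg} condition (\ref{hh}) is necessary. This excludes
$R\ne S.$ Case (a), which is due to \cite{DM11}, is contained in
Theorem~\ref{two}.

\smallskip
1. Let $R=S=2.$ Then $P_j=0$ and $d_1=\pi c_1/(4c_2),$ so
$\Phi_1-\Phi_0=\pm i\pi\sigma_+.$ By definition
$T_1/T_0=\mathrm{const}/\mu_0.$ Hence (\ref{TT}) and (\ref{mu}) give
$$
e^{2(F_1-F_0)}=\mathrm{const}\cdot\mu_1/\mu_0=\mathrm{const}+\OO
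\quad\text{in }\Omega.
$$
So the whole expansion of $F_1-F_0$ reduces to $\pm i\pi\sigma_+.$
Thus $r\in\NN$ is degenerate for $v$ if and only if $\sigma_+\in Z,$
and otherwise $|D^+(z_n)|\asymp e^{h^+(n)}.$ The same holds for
$\check v.$ Now Propositions~\ref{class} and \ref{test} give (b).

\smallskip
2. Let $R=S=3.$ By (\ref{d}), with absolute constants $C_1,C_2>0,$
$$
\Phi(\beta,n)=C_1\frac{c_2}{c_3}\beta n^{1/3}
+C_2\frac{6c_1c_3-c_2^2}{c_3^2}\beta^2n^{-1/3}.
$$
If $p_+\ne0,$ then $t=c_2\beta/c_3$ runs over the cube roots of $p_+,$
and $\Phi=C_1tn^{1/3}+C_2(6q_+-p_+)t^{-1}n^{-1/3}.$ So (\ref{hh}) says
that $|c_3|=|c_{-3}|$ and $\re p_+^{1/3}=\re p_-^{1/3}.$ Assume this,
and put $b_n^\pm=|D^\pm(z_n)|e^{-h^\pm(n)}.$

If $p_\pm\notin(-\infty,0],$ then $b_n^\pm\asymp1.$ This gives (c1).
If $p_\pm<0,$ there are two dominant roots,
$t=|p_\pm|^{1/3}e^{i\pi/3}$ and its conjugate. Then (\ref{E}) gives
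\begin{equation}\label{cos3}
b_n^\pm=(2+o(1))\,|\cos(\vartheta_n-Cq_\pm n^{-1/3})|+O(1/n),
\end{equation}
where $\vartheta_n=\pi n/3+C'n^{1/3}-C''n^{-1/3},$ and the constants
$C,C',C''>0$ depend only on $p_\pm.$ On a progression modulo $6$ in
$\NN,$ the sequence $\vartheta_n-\pi n/3$ tends to infinity with steps
$O(n^{-2/3}).$

If only one of $p_\pm$ is negative, we can therefore choose infinitely
many $n$ with $|\cos\vartheta_n|\asymp n^{-1/4}.$ Then one of $b_n^\pm$
is of order $n^{-1/4}$ and the other of order $1.$ By
Proposition~\ref{test}(c) there is no basis.

If both are negative, they are equal, and there are three cases.
If both $q_\pm$ are nonreal, then
$b_n^\pm\asymp|\cos\vartheta_n|+n^{-1/3},$ and there is a basis. If
$q_+=q_-,$ put $\kappa=c_{-3}c_2/(c_{-2}c_3).$ Then
$c_{-k}=\kappa^kc_k$ for $k=1,2,3,$ and $|\kappa|=1.$ So a real
translate of $v$ is even, and again there is a basis. Finally, let
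$q_+\ne q_-$ and, say, $q_+\in\mathbb R.$ By (\ref{cos3}) there are
infinitely many $n\in\NN$ with $b_n^+\asymp n^{-1/2}.$ For them
$b_n^-\asymp n^{-1/3},$ so there is no basis. This gives (c2).

It remains to consider $p_+=p_-=0,$ that is, $c_{\pm2}=0.$ Let
$n\equiv l\pmod3,$ $l\in\{0,1,2\}.$ Expanding the exponentials in
(\ref{E}), we get $b_n^\pm\asymp n^{-l/3}$ if $c_{\pm1}\ne0.$ So there
is a basis if $c_1c_{-1}\ne0.$ If $c_1=c_{-1}=0,$ Theorem~\ref{two}
applies. If, say, $c_1\ne0=c_{-1},$ then for $l=1$ we have
$b_n^+\asymp n^{-1/3}$ and $b_n^-=O(1/n).$ By (\ref{DH}) and
(\ref{nd}), neither alternative of Proposition~\ref{class}(b) holds.
This gives (c3).
\end{proof}

\section{A family of potentials of degree four}

\begin{Theorem}\label{four}
For $s>0$ let
$$
v_s=-2\cos8x-4s\cos6x-2s^2\cos4x-\frac{s^3}6\cos2x-\frac{4i}s\sin2x.
$$
For either of the conditions $Per^\pm,$ the operator with potential
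$v_s$ has the basis property if and only if the number
$$
\theta=\frac{8\,\Gamma(3/4)^2}{\pi\,\Gamma(1/4)^2}\,s^2
$$
is rational.
\end{Theorem}

\begin{proof}
Here $c_{\pm4}=-1$ and $1+K^\pm(t)=(1+st)^2+(s^3/12\pm2/s)t^3.$ By
(\ref{d}),
$$
d_1^\pm=d_1=\frac{\sqrt\pi\,\Gamma(3/4)}{\Gamma(1/4)}\,s
=\pi\sqrt{\theta/8},\qquad d_2^\pm=0,\qquad d_3^\pm=\pm\frac\pi{4d_1}.
$$
So $h^+=h^-,$ and the dominant roots are $e^{i\pi/4}$ and
$e^{-i\pi/4}.$ We have
$$
\im\Phi^\pm(e^{i\pi/4},n)=d_1\sqrt{n/2}+\frac{d_3^\pm}{\sqrt{2n}}
=\frac\pi4\sqrt{\theta n\pm4/\pi}+O(n^{-3/2}).
$$
Therefore (\ref{E}) gives
$$
|D^\pm(z_n)|e^{-h^\pm(n)}=(2+o(1))
\Big|\cos\frac\pi4\big(n+\sqrt{\theta n\pm4/\pi}\big)\Big|+O(1/n).
$$
Let $k_n$ be an integer nearest to $\sqrt{\theta n}$ among those
congruent to $2-n$ modulo $4,$ and put $x_n=\theta n-k_n^2.$ The
modulus of the cosine is of the exact order
$$
\big|\sqrt{\theta n\pm4/\pi}-k_n\big|\asymp n^{-1/2}|x_n\pm4/\pi|.
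$$

If $\theta$ is rational, the $x_n$ are rational numbers with a common
denominator. Since $4/\pi$ is irrational, the numbers $|x_n\pm4/\pi|$
are bounded away from zero, and so they are comparable to each other.
The error $O(1/n)$ is negligible, and Proposition~\ref{test}(b) gives a
basis.

Let $\theta$ be irrational, and fix $r\in\NN.$ By Weyl's theorem
\cite[Ch.~1]{KN} the sequence $(2-r+4l)^2/(4\theta),$ $l=1,2,\dots,$
is equidistributed modulo $1.$ Hence every real number is a limit point
of $x_n,$ $n\equiv r\pmod4.$ By a diagonal choice there is a
subsequence on which $x_n+4/\pi\to0$ and $|x_n+4/\pi|\ge n^{-1/4}.$
Proposition~\ref{test}(c) applies to it, so there is no basis.
\end{proof}

\section{Comments}

1. For $v=ae^{-2ix}+be^{4ix}$ we have $\sigma_+=0.$ The computation in
the first part of the proof of Theorem~\ref{three} uses only $S=2,$ so
it shows that every odd $r$ is degenerate. This matches the vanishing of
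the leading sum over walks found in \cite[Section 6]{DM11} by means of
Catalan numbers. On the other hand, $D^-(z_n)\ne0$ by (\ref{E}). By
Proposition~\ref{key}, all large antiperiodic eigenvalues are simple,
and both eigenfunctions of the $n$-th pair are proportional to
$e^{-inx}+O(1/n).$

\medskip

2. For $R=S=2$ the arithmetic hypothesis of \cite{DM11} cannot be
dropped, in either direction. By Theorem~\ref{three}(b), a basis may
exist with $|c_2|\ne|c_{-2}|,$ and it may fail to exist with
$|c_2|=|c_{-2}|.$

\medskip

3. Our results do not give an explicit answer in one situation:
$R=S\ge4,$ the boundary conditions are not exceptional, (\ref{hh})
holds, and $v$ or $\check v$ has several dominant roots. Formula
(\ref{E}) and Propositions~\ref{test} and \ref{class} still apply there
to individual potentials. The family of Theorem~\ref{four} belongs to
this situation. It shows that, even locally, the answer cannot be given
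by finitely many real analytic equations and inequalities in the
coefficients.

\begin{thebibliography}{99}

\bibitem{Bo} G. Borg, Eine Umkehrung der Sturm--Liouvilleschen
Eigenwertaufgabe, Acta Math. 78 (1946), 1--96.

\bibitem{DM06} P. Djakov and B. Mityagin, Instability zones of periodic
1-dimensional Schr\"odinger and Dirac operators, Russian Math. Surveys
61 (2006), 663--766.

\bibitem{DM07} P. Djakov and B. Mityagin, Asymptotics of instability
zones of the Hill operator with a two term potential, J. Funct. Anal.
242 (2007), 157--194.

\bibitem{DM11} P. Djakov and B. Mityagin, Convergence of spectral
decompositions of Hill operators with trigonometric polynomial
potentials, Math. Ann. 351 (2011), 509--540; arXiv:0911.3218.

\bibitem{DM12} P. Djakov and B. Mityagin, Criteria for existence of
Riesz bases consisting of root functions of Hill and 1D Dirac
operators, J. Funct. Anal. 263 (2012); arXiv:1106.5774.

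\bibitem{DM13} P. Djakov and B. Mityagin, Divergence of spectral
decompositions of Hill operators with two exponential term potentials,
J. Funct. Anal. 265 (2013); arXiv:1210.3907.

\bibitem{DMq} P. Djakov and B. Mityagin, Combinatorial identities
related to eigenfunction decompositions of Hill operators: open
questions, arXiv:1210.0835.

\bibitem{GT} F. Gesztesy and V. Tkachenko, A Schauder and Riesz basis
criterion for non-self-adjoint Schr\"odinger operators with periodic
and antiperiodic boundary conditions, J. Differential Equations 253
(2012), 400--437.

\bibitem{Gr} A. Grigis, Estimations asymptotiques des intervalles
d'instabilit\'e pour l'\'equation de Hill, Ann. Sci. \'Ecole Norm. Sup.
(4) 20 (1987), 641--672.

\bibitem{HV} A. D. Hemery and A. P. Veselov, Whittaker--Hill equation
and semifinite-gap Schr\"odinger operators, arXiv:0906.1697.

\bibitem{HS} P.-F. Hsieh and Y. Sibuya, Basic Theory of Ordinary
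Differential Equations, Springer, 1999.

\bibitem{KN} L. Kuipers and H. Niederreiter, Uniform Distribution of
Sequences, Wiley, 1974.

\bibitem{Le} B. Ya. Levin, Distribution of Zeros of Entire Functions,
Amer. Math. Soc., 1964.

\bibitem{MW} W. Magnus and S. Winkler, Hill's Equation, Interscience,
1966.

\bibitem{Ma} A. S. Makin, Convergence of expansions in the root
functions of periodic boundary value problems, Dokl. Math. 73 (2006),
71--76.

\bibitem{Ol} F. W. J. Olver, Asymptotics and Special Functions,
Academic Press, 1974.

\bibitem{Sh} A. A. Shkalikov, On the basis problem of the
eigenfunctions of an ordinary differential operator, Russian Math.
Surveys 34 (1979), no.~5, 249--250.

\bibitem{Si} Y. Sibuya, Global Theory of a Second Order Linear Ordinary
Differential Equation with a Polynomial Coefficient, North-Holland,
1975.

\bibitem{Vo} A. Voros, The return of the quartic oscillator. The
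complex WKB method, Ann. Inst. H. Poincar\'e Sect. A 39 (1983),
211--338.

\bibitem{ZM} O. Zagordi and A. Michelangeli, 1D periodic potentials
with gaps vanishing at $k=0,$ Mem. Differential Equations Math. Phys.
47 (2009), 133--158.

\end{thebibliography}

\end{document}
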